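\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf On the stability of shock waves and general Riemann patterns for stochastic viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
We determine the large-time wave pattern of one-dimensional viscous conservation laws with nonlinear conservative noise, for an arbitrary $C^2$ flux and with no smallness condition on the data, the waves or the noise. Two states are joined by a shock profile whose shape is a stationary random process if and only if they satisfy the strict Oleinik condition. This profile is unique up to translation, its mean width obeys an exact identity, and it attracts every bounded integrable perturbation almost surely in $L^1$. For general end states, the solution converges uniformly in space, in probability, to a superposition of such profiles, a rarefaction wave and self-similar random contact waves. Characteristic shocks, attached waves and infinitely many waves are allowed. This solves the stochastic version of Gelfand's problem. The main tool is a pathwise inequality that bounds the difference between the shapes of two fronts by the difference between their dissipations.

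\tableofcontents

\section{Introduction}

A conservative noise acts on a conservation law by randomizing its flux. If the noise is linear in the unknown, it only translates the solution. If it is nonlinear, different values of the solution travel with different white-noise velocities, so every front is compressed and stretched for all time. This paper asks what then becomes of the wave patterns of the deterministic theory.

We first recall these patterns. For a compact interval $I=[\alpha,\beta]$, let $H_I$ be the step function equal to $\alpha$ for $x<0$ and to $\beta$ for $x>0$. Let $F_I$ be the convex envelope of the flux $f$ on $I$, and put $g_I=f-F_I$. We call $I$ a \emph{shock interval} if $g_I>0$ in its interior $I^\circ$. This is the strict Oleinik condition: the graph of $f$ lies strictly above its chord.

Fix $u_-<u_+$ and $J=[u_-,u_+]$. The entropy solution of $u_t+f(u)_x=0$ with datum $H_J$ carries the value $v$ with speed $F_J'(v)$. Its values fall into three classes.
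\begin{itemize}
\item \emph{Shocks.} The closures $I_j=[\alpha_j,\beta_j]$ of the components of $\{g_J>0\}$ are shock intervals. We denote their speeds by $c_j$.
\item \emph{Contact discontinuities.} Put $\Gamma_c=\{v\in J: g_J(v)=0,\ F_J'(v)=c\}$. We call $c$ a \emph{contact speed} if $|\Gamma_c|>0$. Typically $\Gamma_c$ is then an interval on which $f$ is affine.
\item \emph{Rarefactions.} Let $\Gamma_*$ consist of the points of $\{g_J=0\}$ whose speed is not a contact speed. They form the continuous wave $\mathcal R(x/t)$, where $\mathcal R(y)=|\{v\in\Gamma_*:F_J'(v)\le y\}|$.
\end{itemize}
Gelfand's problem \cite{Gel} is to show that a viscous solution with end states $u_\pm$ approaches a superposition of viscous versions of these waves. Il'in and Oleinik \cite{IO} solved it for a convex flux.

We study this problem for the equation
\begin{equation}\label{eq}
\begin{cases}
du+\partial_xf(u)\,dt=\partial_x\big(b(u)u_x\big)\,dt+\sum_{i=1}^\infty\partial_x\sigma_i(u)\circ dB_i(t),\\
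u(0)=u_0\in L^\infty(\R),\qquad u_0(\pm\infty)=u_\pm,
\end{cases}
\end{equation}
where the $B_i$ are independent two-sided Brownian motions. Dong, Huang and Su \cite{DHS} treated a single rarefaction wave of \eqref{eq} with a strictly convex flux. We keep their hypotheses, apart from convexity:
\begin{enumerate}
\item[(H1)] $b\in C^1(\R)$ and $b\ge\mu>0$;
\item[(H2)] $f\in C^2(\R)$;
\item[(H3)] $\sum_i\|\sigma_i'\|^2_{H^2(-N,N)}<\infty$ for every $N$.
\end{enumerate}
The case $u_->u_+$ reduces to ours by the reflection $x\mapsto-x$, which changes the signs of $f$ and $\sigma_i$. In particular, the shocks of a convex flux are covered.

\subsection{Main Results}

Equation \eqref{eq} is solved path by path in Section \ref{s:setup}, and this solution is the unique bounded weak solution in the It\^o sense (Proposition \ref{p:ito}). In the theorems the datum may be random, and may even depend on the whole noise, provided it is bounded by a constant. We write $\theta_t$ for the time shift of the noise.

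\begin{dfn}
A \emph{stochastic shock profile} on $I=[\alpha,\beta]$ is a random function $\Phi(x)$, determined by the noise and bounded by a constant, with the following properties. First, $\Phi(-\infty)=\alpha$ and $\Phi(+\infty)=\beta$. Second, for each $t\ge0$ the solution with datum $\Phi$ is at time $t$ almost surely a translate of $\Phi_t:=\Phi\circ\theta_t$.
\end{dfn}

Our first theorem identifies the object that replaces the travelling wave.

\begin{theorem}[Shock profiles]\label{t:profile}
Assume {\rm(H1)--(H3)}. A stochastic shock profile on $I=[\alpha,\beta]$ exists if and only if $I$ is a shock interval. In that case it is unique up to a random translation, it is continuous and nondecreasing, and it has a version $\Phi^I$ that depends only on the noise at negative times. Moreover,
\begin{equation}\label{widthlaw}
\E\int_\R g_I\big(\Phi^I(x)\big)\,dx=\int_\alpha^\beta\bigg[b(v)+\frac12\sum_i\Big(\sigma_i'(v)-\frac{\sigma_i(\beta)-\sigma_i(\alpha)}{\beta-\alpha}\Big)^2\bigg]dv .
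\end{equation}
\end{theorem}

\begin{remark}
The integral on the left of \eqref{widthlaw} is a weighted width of the shock layer. For the deterministic profile it equals $\int_Ib\,dv$. Thus nonlinear noise widens the layer on average, but no noise is strong enough to destroy it. The shape of $\Phi^I$ is random unless every $\sigma_i$ is affine on $I$; see Remark \ref{r:random}.
\end{remark}

Our second theorem is the main result. For each contact speed $c$, Section \ref{s:contact} constructs a \emph{stochastic contact wave} $\mathcal C_c(t,x)$, which does not depend on $u_0$. For each $t>0$ it is almost surely continuous and nondecreasing in $x$, with limits $0$ and $|\Gamma_c|$. Its law is invariant under $(t,x)\mapsto(\lambda^2t,\lambda x)$. If $\Gamma_c$ is an interval, then $\min\Gamma_c+\mathcal C_c$ is the solution of \eqref{eq} with $f=0$ and datum $H_{\Gamma_c}$. We also introduce the stochastic Rankine--Hugoniot path
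\[
\gamma^I_t=\frac{f(\beta)-f(\alpha)}{\beta-\alpha}\,t-\sum_i\frac{\sigma_i(\beta)-\sigma_i(\alpha)}{\beta-\alpha}\,B_i(t).
\]

\begin{theorem}[Gelfand's problem]\label{t:main}
Assume {\rm(H1)--(H3)}, and let $u_0\in L^\infty(\R)$ have limits $u_\pm$. If there is a contact speed, assume also that $u_0-H_J\in L^1(\R)$. Then there are random positions $\xi_j(t)$ such that, in probability as $t\to\infty$, we have $\xi_j(t)/t\to c_j$ and
\begin{equation}\label{main}
\Big\|u(t,x)-u_--\mathcal R\Big(\frac xt\Big)-\sum_c\mathcal C_c(t,x-ct)-\sum_j\Big(\Phi^{I_j}_t\big(x-\xi_j(t)\big)-\alpha_j\Big)\Big\|_{L^\infty_x}\to0 .
\end{equation}
If $u_0-H_J\in L^1(\R)$ and $\Gamma_{c_j}=\{\alpha_j,\beta_j\}$, then $(\xi_j(t)-\gamma^{I_j}_t)/\sqrt t\to0$ in probability.
\end{theorem}

\begin{remark}
Nothing is assumed about the way $f$ touches its envelope. Shocks may be characteristic to any order, may be attached to rarefactions, may share a speed, and may be infinite in number. We obtain no rate in \eqref{main}, so the theorem does not contain the rates stated in \cite{DHS} for a single rarefaction.
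\end{remark}

Our third theorem gives almost sure stability of a single shock, with the shift determined by the mass.

\begin{theorem}[$L^1$ stability]\label{t:L1}
Assume {\rm(H1)--(H3)}, and let $J$ be a shock interval. Let $\tilde u_0$ be nondecreasing with limits $u_\pm$, for instance $\tilde u_0=\Phi^J$. Let $u_0-\tilde u_0\in L^1\cap L^\infty$. Then the corresponding solutions satisfy
\[
\lim_{t\to\infty}\|u(t)-\tilde u(t,\cdot-x_0)\|_{L^1}=0\quad\text{a.s.},\qquad x_0=\frac1{u_+-u_-}\int_\R(\tilde u_0-u_0)\,dx .
\]
If the shock is of Lax type, that is $g_J'(u_\pm)\ne0$, then $\Phi^J-H_J\in L^1$. Translate $\Phi^J$ so that $\int(\Phi^J-H_J)=0$. Then, whenever $u_0-H_J\in L^1\cap L^\infty$,
\begin{equation}\label{lax}
\lim_{t\to\infty}\|u(t)-\Phi^J_t(\cdot-\gamma^J_t-x_0)\|_{L^1}=0\quad\text{a.s.},\qquad x_0=\frac1{u_+-u_-}\int_\R(H_J-u_0)\,dx .
\end{equation}
\end{theorem}

\noindent\textbf{Applications:} For $J=[0,1]$, equation \eqref{eq} governs the distribution function of a large system of rank-based diffusions with rank-dependent common noise \cite{SY}. Theorems \ref{t:profile}--\ref{t:L1} decide when this limit model has a stationary shape, and show that the shape is then globally attracting. Without common noise the long-time behavior was studied in \cite{JR}.

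\subsection{Main Difficulties and Strategies}

\subsubsection{Main Difficulties}

\paragraph{The noise does not fade.} A rarefaction wave flattens, so the term $\partial_x\sigma_i(u)$ becomes small. Inside a shock layer it stays of order one. There is no ordinary differential equation for the profile, and no explicit ansatz around which to perform energy estimates.

\paragraph{The layers are not isolated.} A shock exchanges mass with the neighboring waves and with the tails of the datum, which need not be integrable. The $L^1$ contraction therefore does not compare the solution with a profile. A characteristic shock has no spectral gap either.

\paragraph{The flux is rough in time.} The classical arguments take a limit of translates of the solution and apply the strong maximum principle. Their constants depend on the size of the drift, which here is a white noise.

\subsubsection{Strategies}

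\begin{enumerate}
\item \textbf{The rigidity inequality.} To a monotone front we attach its width and its viscous dissipation at each level $v$. A steeper front is narrower and dissipates more. Lemma \ref{l:rigid} gives a quantitative converse: the excess of width is bounded by a constant times the excess of dissipation.
\item \textbf{Two exact identities.} Start a step in the remote past. Its mean dissipation rate at level $v$ is exactly $g_I(v)$, whatever the noise. Its mean width is given by \eqref{widthlaw}. The second identity yields the profile. The first, with the rigidity inequality, shows that the profile depends continuously on the end states.
\item \textbf{Squeezing in steepness.} On shock levels, every solution comes arbitrarily close in $L^1$ to a monotone one. The steepness of the latter lies between those of two fronts, one with slightly wider and one with slightly narrower end states. This comparison needs no information on the interaction between waves.
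\end{enumerate}

\subsection{Related Literature}

Without noise, Gelfand's problem for non-convex fluxes was studied, under various structural assumptions, by Weinberger \cite{Wei}, Henkin \cite{Hen} and Gasnikov \cite{Gas}. See \cite{MY} for contact waves and \cite{KKS} for recent work on a shock attached to a rarefaction. The $L^1$ stability of viscous shocks is due to Osher and Ralston \cite{OR} and, in full generality, to Freist\"uhler and Serre \cite{FS}. The proof of Theorem \ref{t:L1} follows their reduction to data trapped between two translates of the wave.

The closest stochastic works are the following. Dong, Huang and Su \cite{DHS0} asked whether shocks and rarefactions survive a stochastic perturbation. For the Burgers equation with linear transport noise they showed that the shock is unstable if no shift is allowed. In \cite{DHS} they treated nonlinear noise and a rarefaction wave, for small data or under a regularity assumption. Dunlap and Ryzhik \cite{DR} constructed stationary shocks for the Burgers equation with additive noise, which is a different model. We know of no earlier construction of viscous shock profiles under nonlinear conservative noise, and of no earlier stability theorem for composite waves in this setting.

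The pathwise solution theory is due to Lions and Souganidis \cite{LS}, Lions, Perthame and Souganidis \cite{LPS}, and Gess and Souganidis \cite{GS}; see \cite{DG,SY} for It\^o formulations. We prove the version we need by their methods. Comparing steepness with the solution issued from a step goes back to Kolmogorov, Petrovskii and Piskunov. For reaction--diffusion equations this idea was used for random fronts by Shen \cite{Shen}, and for terraces of fronts by Ducrot, Giletti and Matano \cite{DGM} and Pol\'a\v cik \cite{Pol}. Our pullback construction and squeezing argument are modelled on these works. The inverse function of a monotone solution is also the main variable in \cite{JR}.

\subsection{Organization of the Paper}

\begin{itemize}
\item \emph{Section 2} contains the pathwise estimates, including the rigidity inequality.
\item \emph{Section 3} constructs the profiles and proves the two exact identities.
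\item \emph{Section 4} proves Theorem \ref{t:main}.
\item \emph{Section 5} completes Theorem \ref{t:profile} and proves Theorem \ref{t:L1}.
\item \emph{Section 6} is an appendix on the solution theory.
\end{itemize}

\section{A Priori Estimates}

\subsection{Set Up}\label{s:setup}

Fix $M\ge1+\max|u_\pm|$ that bounds the data. We may assume $\sigma_i(0)=0$. Put
\[
W(t,v)=\sum_i\sigma_i(v)B_i(t),\qquad Z(t,v)=tf(v)-W(t,v),
\]
and, for any such path, $\|Z\|_{s,t}=\sup_{s\le r\le t}\|Z(r)-Z(s)\|_{C^2[-M,M]}$. By (H3), $W$ is a Wiener process in $H^3(-N,N)\subset C^2[-N,N]$ for every $N$. Hence $\E\|W\|_{0,t}=C\sqrt t$. We work on the event of full probability on which $W$ is continuous and $\|W\|_{s,t}=o(t)$ as $t\to\infty$ for every $s$.

For a Borel set $\Gamma$ of levels we write $\Theta_\Gamma(v)=|\Gamma\cap(-\infty,v)|$. For a compact interval $K$, the truncation to $K$ is $T_K=\min K+\Theta_K$. The $L^p(\R)$ norm is $\|\cdot\|_p$.

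Writing $u=U_x$, equation \eqref{eq} becomes
\begin{equation}\label{HJ}
U_t+\dot Z(t,U_x)=b(U_x)U_{xx}.
\end{equation}
If $Z$ is $C^1$ in time with values in $C^2$, the problem with Lipschitz data is classical. The solution keeps the Lipschitz constant of the datum and depends continuously, in the supremum norm, on $b$, $\dot Z$ and the datum \cite{LSU,JK}. The next estimate, proved in the appendix by the method of \cite{LS}, extends the solution to continuous paths.

\begin{lemma}\label{l:LS}
Let $U^1,U^2$ be $M$-Lipschitz solutions of \eqref{HJ} for the paths $Z^1,Z^2$. Then
\[
\sup_x(U^1-U^2)(t)\le\sup_x(U^1-U^2)(s)+(M^2+2)\|Z^1-Z^2\|_{s,t}.
\]
\end{lemma}

For a continuous path we define $U$ as the uniform limit of the solutions for mollified paths, and we call $u=U_x$ the \emph{solution}. Lemma \ref{l:LS} remains true. The maps $S_{s,t}:u(s)\mapsto u(t)$ form a flow that commutes with translations, and $S_{s,t}$ depends only on the increments of $W$ on $[s,t]$. The appendix also proves the following.

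\begin{prp}\label{p:ito}
The approximating solutions satisfy $\int_0^T\!\int e^{-|x|}u_x^2\,dx\,dt\le C(T,M,\|Z\|_{0,T})$ and converge in $L^2_{\rm loc}$. Put $a=b+\frac12\sum_i\sigma_i'^2$ and let $u_0\in L^\infty$ be deterministic. Then $u$ is the unique bounded, adapted, weakly continuous process for which this integral is a.s.\ finite for all $T$ and, for $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{ito}
\langle u(t)-u_0,\varphi\rangle=\int_0^t\langle f(u)-a(u)u_x,\varphi'\rangle\,dr-\sum_i\int_0^t\langle\sigma_i(u),\varphi'\rangle\,dB_i .
\end{equation}
\end{prp}

A property that is closed under these limits need only be checked in the \emph{smooth case}, where $b$ and $Z$ are smooth and $u$ has bounded derivatives of all orders.

\begin{lemma}\label{l:basic}
Let $u=U_x$ and $\tilde u=\tilde U_x$ be solutions.
\begin{enumerate}[\rm(i)]
\item The flow preserves the relations $u\le\tilde u$ and $U\le\tilde U$, and monotonicity in $x$. The quantities $\|(u-\tilde u)^\pm\|_1$ and $\|U-\tilde U\|_\infty$ are nonincreasing.
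\item If $M$-Lipschitz data for \eqref{HJ} converge locally uniformly, so do the solutions.
\item $\|U(t)-U(s)\|_\infty\le C(\sqrt{t-s}+\|Z\|_{s,t})$.
\item Finite limits of $u$ and of $U-\tilde U$ at $\pm\infty$ are preserved. If $u(0)-H_I\in L^1$, then $\int\big(u(t)-H_I(\cdot-\gamma^I_t)\big)dx$ is constant.
\item $\|(u(t)-k)^\pm\|_\infty\le Ct^{-1/2}\|(u(0)-k)^\pm\|_1$. Hence, if $u(0)$ has limits $u_\pm$, the distance from $u(t,x)$ to $J$ tends to zero uniformly in $x$.
\item Subtracting $\gamma_tv$ from $Z$, with $\gamma_0=0$, replaces $u$ by $u(t,x+\gamma_t)$. Adding $th(v)$ to $Z$ decreases $U$ if $h\ge0$ on an interval containing the values of $u(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the smooth case (i), (ii), (vi) and the statement on $U-\tilde U$ in (iv) are standard. So is (v): the flux drops out of every $L^p$ identity, and the Nash--Moser iteration gives a constant depending only on $\mu$ (compare \cite{CL}). These properties survive uniform limits of $U$.

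For (iii), Lemma \ref{l:LS} reduces us to $Z=0$. There we compare with $U^\eps\pm C(\eps+(t-s)/\eps)$, where $U^\eps$ is $U(s)$ mollified at scale $\eps$. By (iii), monotone solutions keep their limits. The other solutions do so by comparison with increasing and decreasing steps. The last claim in (iv) follows by taking $\tilde U=kx-Z(t,k)$ with $k=\alpha,\beta$.
\end{proof}

\subsection{Steepness, Width and Dissipation}

We say that $u$ is \emph{steeper} than $\tilde u$, and write $u\succ\tilde u$, if for every $y$ there is $x_*\in[-\infty,\infty]$ such that
\[
u\le\tilde u(\cdot-y)\ \text{ a.e.\ on }(-\infty,x_*),\qquad u\ge\tilde u(\cdot-y)\ \text{ a.e.\ on }(x_*,\infty).
\]
For example, $H_I$ is steeper than every function with values in $I$. The \emph{width measure} of $u$ is
\[
w[u](\Gamma)=|\{x:u(x)\in\Gamma\}| .
\]
We say that $u$ is \emph{ordered on} a compact interval $K$ if $T_Ku$ is nondecreasing and its limits are the endpoints of $K$. Its generalized inverse $X(v)$ is then finite on $K^\circ$, and $w[u]=dX$ there. One also has $u\succ T_Ku$. Indeed, take $x_*=\inf\{u>\min K\}$ if $y\ge0$, and $x_*=\sup\{u<\max K\}$ if $y<0$.

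\begin{lemma}\label{l:steep}
\begin{enumerate}[\rm(i)]
\item The flow preserves the relation $\succ$. A solution with limits at $\pm\infty$ that is ordered on $K$ remains so.
\item If $u\succ\tilde u$ and both are ordered on $K$, then $w[u]\le w[\tilde u]$ on $K^\circ$.
\item Let $R$ be nondecreasing with limits $\alpha,\beta$, let $\alpha\le u\le\beta$, and let $R\succ u$. If $x<x'$ are Lebesgue points of $u$ and $u(x)<u(x')$, then $w[R]\big((u(x),u(x'))\big)\le x'-x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The relation says that the primitive of $u-\tilde u(\cdot-y)$ is quasiconvex for each $y$, which is a closed condition. In the smooth case this difference solves a linear parabolic equation with bounded coefficients. By Sturm's theorem \cite{Mat,Ang}, its sequence of signs at a later time is a subsequence of the initial one. The same theorem shows that Gaussian mollification of the data preserves the relation. For the second claim, $T_Ku$ is nondecreasing exactly when $u\succ k$ for all constants $k\in K^\circ$.

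(ii) Otherwise $X(v')-X(v)>\tilde X(v')-\tilde X(v)$ for some continuity points $v<v'$ of both inverses. Choose $y$ with $X(v)<\tilde X(v)+y$ and $\tilde X(v')+y<X(v')$. Then $u-\tilde u(\cdot-y)$ is positive on $(X(v),\tilde X(v)+y)$ and negative on $(\tilde X(v')+y,X(v'))$. This contradicts $u\succ\tilde u$.

(iii) Otherwise some translate of $R$ is above $u(x)$ and below $u(x')$, with a margin, on a neighborhood of $[x,x']$. This gives the same forbidden pair of signs.
\end{proof}

A \emph{front} is a nondecreasing solution, and its \emph{range} is the open interval between its limits. For $v$ in the range we define the Legendre transform and the \emph{dissipation}
\begin{equation}\label{defD}
\begin{aligned}
N(t,v)&=\sup_x\big(vx-U(t,x)\big),\\
D_{s,t}[u](v)&=Z(t,v)-Z(s,v)-N(t,v)+N(s,v).
\end{aligned}
\end{equation}
Thus $N_v=X$ and $N_{vv}=w[u]$. Both $N$ and $D$ are continuous under uniform convergence of $U$.

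In the smooth case, after Gaussian mollification of the datum, we have $u_x>0$. Then $w=1/u_x(X)$, and \eqref{HJ} becomes
\begin{equation}\label{dual}
N_t=\dot Z-q,\qquad q=\frac{b(v)}{w},\qquad D_{s,t}=\int_s^tq\,dr .
\end{equation}
Passing to the limit, we find for all fronts that $D_{s,t}\ge0$ and that
\begin{equation}\label{Dmon}
u\succ\tilde u\quad\Longrightarrow\quad D_{s,t}[u]\ge D_{s,t}[\tilde u]\quad\text{on the common range.}
\end{equation}
In the smooth case $\int_\Gamma q\,dv=\int 1_\Gamma(u)b(u)u_x^2\,dx$. Lower semicontinuity therefore gives, for every front and every Borel subset $\Gamma$ of its range,
\begin{equation}\label{DH1}
\mu\int_s^t\|\partial_x\Theta_\Gamma(u(r))\|_2^2\,dr\le\int_\Gamma D_{s,t}[u]\,dv .
\end{equation}

\subsection{The Rigidity Inequality}

\begin{lemma}[Rigidity inequality]\label{l:rigid}
Let $K'$ be a shock interval and $K$ a compact interval in its interior. There is a constant $C_*$, depending only on $K,K',M,f,b$, with the following property. Let $u\succ\tilde u$ be fronts on $[s,t]$ whose ranges contain $K'$. If
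\begin{equation}\label{long}
t-s\ge C_*\big(1+w[\tilde u(s)](K')+\|W\|_{s,t}\big),
\end{equation}
then
\[
w[\tilde u(t)](K)-w[u(t)](K)\le C_*\max_{K'}\big(D_{s,t}[u]-D_{s,t}[\tilde u]\big).
\]
\end{lemma}

\begin{proof}
Take $s=0$. Write $w(r)$ and $D(r)$ for $w[u(r)]$ and $D_{0,r}[u]$, and use tildes for $\tilde u$. Choose a smooth $\eta\ge0$, supported in the interior of $K'$, with $\eta=1$ on $K$. Let $\ell$ be the chord of $\tilde N(0)$ over $K'$, and put
\[
\Lambda=\|Z\|_{0,t}+\sup_{r\le t}\max_{K'}|\tilde N(r)-\ell| .
\]

\textbf{Step 1. An interaction estimate.} We claim that
\begin{equation}\label{inter}
\int\eta\,\tilde D(t)\,d\big(\tilde w(t)-w(t)\big)\le C\Lambda\max_{K'}\big(D(t)-\tilde D(t)\big),
\end{equation}
where $C$ depends only on $\eta$ and $K'$. Both sides are continuous under uniform convergence of $N,\tilde N$ and convergence of the path. So we may assume the smooth case. By \eqref{dual},
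\[
\partial_r(\tilde w-w)=(q-\tilde q)_{vv},\qquad \tilde D_{vv}=Z_{vv}-\tilde w+\tilde w(0).
\]
Since $qw=b=\tilde q\tilde w$, we also have $\tilde q(\tilde w-w)=(q-\tilde q)w$. Therefore
\begin{align*}
\frac d{dr}\int\eta\tilde D(\tilde w-w)\,dv
&=\int(q-\tilde q)\big[\eta w+(\eta\tilde D)_{vv}\big]dv\\
&=\int(q-\tilde q)\big[\eta(w-\tilde w)+\eta\tilde w(0)+\eta Z_{vv}+2\eta'\tilde D_v+\eta''\tilde D\big]dv .
\end{align*}
No time derivative of $Z$ appears. As $q\ge\tilde q$ and $w\le\tilde w$, the first term in the bracket can be dropped.

The convex functions $\tilde N(r)-\ell$ are bounded by $\Lambda$ on $K'$, so their slopes are bounded by $C\Lambda$ on the support of $\eta$. By \eqref{defD}, the last three terms in the bracket are thus bounded by $C\Lambda$. Also $\int\eta\tilde w(0)\,dv=\int\eta''(\tilde N(0)-\ell)\,dv\le C\Lambda$. Now integrate in $r$, using $\tilde D(0)=0$ and $\int_0^t(q-\tilde q)\,dr=D(t)-\tilde D(t)$. This gives \eqref{inter}.

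\textbf{Step 2. Both $\Lambda$ and $\tilde D(t)$ are of order $t$.} On $K'$ we have $|\tilde N(0)-\ell|\le|K'|\,\tilde w(0)(K')$. By Lemma \ref{l:basic}(iii) and \eqref{long} with $C_*\ge1$, it follows that $\Lambda\le Ct$.

The function $\tilde N(t)$ is convex, and $\tilde N(t)\le Z(t)+\tilde N(0)$ because $\tilde D\ge0$. So $\tilde N(t)$ lies below the chord of $Z(t)+\tilde N(0)$ over $K'$. Hence, on $K$,
\[
\tilde D(t)\ge t\,g_{K'}-2\|W\|_{0,t}-|K'|\,\tilde w(0)(K')\ge\frac t2\min_Kg_{K'}
\]
if $C_*$ is large. Insert both bounds in \eqref{inter} and divide by $t$.
\end{proof}

Every shock interval $I$ is exhausted by smaller shock intervals. Take small numbers $\delta_n$ decreasing strictly to $0$. Let $K_n$ be the closure of the component of $\{g_I>\delta_n\}$ that contains the midpoint of $I$. Then
\begin{equation}\label{Kn}
K_n\subset K_{n+1}^\circ,\qquad\bigcup_nK_n=I^\circ,\qquad g_{K_n}=g_I-\delta_n .
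\end{equation}
From now on $R^I_{s,t}=S_{s,t}H_I$ denotes the solution issued from a step at time $s$, and $w^I_{s,t}$ is its width measure on $I^\circ$.

\begin{cor}[Synchronization]\label{c:sync}
Let $I$ be a shock interval, and let $\tilde u$ be a front on $[s,\infty)$ with $\tilde u(s)-H_I\in L^1$. For every compact interval $K\subset I^\circ$, we have $w[\tilde u(t)](K)-w^I_{s,t}(K)\to0$ as $t\to\infty$.
\end{cor}

\begin{proof}
Let $u=R^I_{s,\cdot}$, so that $u\succ\tilde u$, and put $G=\tilde N-N$. By Lemma \ref{l:steep}, $G$ is convex in $v$. By \eqref{Dmon}, $G(t)-G(r)=D_{r,t}[u]-D_{r,t}[\tilde u]\ge0$ for $t\ge r$. Moreover $|G|\le\|\tilde U(s)-U(s)\|_\infty<\infty$. Hence $G(t)$ converges, locally uniformly on $I^\circ$, to a limit $G(\infty)$.

Choose $K'=K_n$ with $K\subset K_n^\circ$. For fixed $r$, condition \eqref{long} holds on $[r,t]$ for all large $t$. The upper limit of the nonnegative quantity in the statement is therefore at most $C_*\max_{K'}(G(\infty)-G(r))$. Let $r\to\infty$.
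\end{proof}

\subsection{Decay Estimates}

The first lemma replaces the strong maximum principle.

\begin{lemma}\label{l:level}
Let $U$ be a solution of \eqref{HJ}, let $k\in\R$, and put $V=U-kx+Z(t,k)$. Then
\[
\lim_{t\to\infty}\ \inf_xV(t,x)\ge\liminf_{|x|\to\infty}V(0,x).
\]
\end{lemma}

\begin{proof}
The infimum is nondecreasing in $t$ by comparison. The function $V^\lambda(t,x)=V\big(\lambda^2t,\lambda x+Z_v(\lambda^2t,k)\big)$ solves \eqref{HJ} with viscosity $b(k+p/\lambda)$ and path
\[
Z^\lambda(t,p)=Z(\lambda^2t,k+p/\lambda)-Z(\lambda^2t,k)-Z_v(\lambda^2t,k)\,p/\lambda .
\]
Since $W$ grows sublinearly, $Z^\lambda\to\frac12tf''(k)p^2$ in $C([0,1];C^2_{\rm loc})$ as $\lambda\to\infty$.

Let $m<\liminf_{|x|\to\infty}V(0,x)$, and put $A=(m-\inf V(0))^+$. For $\eps>0$ and all large $\lambda$, we have $V^\lambda(0,x)\ge m-A(2-|x|/\eps)^+$. Consider the solution of the rescaled equation with the right side as datum. By Lemma \ref{l:LS} and continuity in the viscosity, it converges uniformly to the solution of
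\[
Y_t+\tfrac12f''(k)Y_x^2=b(k)Y_{xx}
\]
with the same datum. The Cole--Hopf formula (the heat kernel if $f''(k)=0$) gives $Y(1,\cdot)\ge m-C_A\eps$ for small $\eps$. Let $\lambda\to\infty$ and then $\eps\to0$.
\end{proof}

The second lemma shows that the decreasing part of a solution dissipates only a finite amount.

\begin{lemma}\label{l:down}
Let $u_0$ have limits $u_\pm$, and let $K=[k,k']\subset J^\circ$. Then
\[
\int_0^\infty\big\|(\partial_xT_Ku(t))^-\big\|_2^2\,dt<\infty .
\]
\end{lemma}

\begin{proof}
Choose $L$ such that $u_0<k$ for $x<1-L$ and $u_0>k'$ for $x>L-1$. By Proposition \ref{p:ito} and lower semicontinuity, it suffices to obtain a bound in terms of $L,M,\mu$ in the smooth case, with $u_0$ mollified by a kernel supported in $[-1,1]$. Write $T=T_K$, and put
\[
m(t,x)=\inf_{y\ge x}u(t,y),\qquad P(u,m)=\int_m^u(Tv-Tm)\,dv .
\]
The function $m$ is Lipschitz, and it is locally constant in $x$ on $\{u>m\}$. The function $P(u,m)$ is nonnegative and nonincreasing in $m$. It vanishes unless $u>m$, $u>k$ and $m<k'$. So it has compact support in $x$, and its integral at time $0$ is at most $8M^2L$.

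Suppose $u>m$ and $m<k'$ at $(t,x)$. Then the infimum is attained at a local minimum $y>x$, where $u_t\ge0$. Thus $m(t-h,x)\le u(t-h,y)\le m(t,x)+o(h)$. It follows that $\partial_tP(u,m)\le(Tu-Tm)u_t$ almost everywhere.

The flux does not contribute to the integral of the right side, because
\[
(Tu-Tm)\dot Z_v(t,u)u_x=\partial_x\int_m^u(Tv-Tm)\dot Z_v(t,v)\,dv\quad\text{a.e.}
\]
Integrating the viscous term by parts, we obtain
\[
\frac d{dt}\int P(u,m)\,dx\le-\int_{\{u>m\}}1_K(u)\,b(u)\,u_x^2\,dx .
\]
Since $\{u_x<0\}\subset\{u>m\}$, the lemma follows.
\end{proof}

\section{Existence of Stochastic Shock Profiles}

\subsection{The Pullback Limit and Its Mean Dissipation}

In this subsection $I=[\alpha,\beta]$ is any interval in $[-M,M]$.

\begin{lemma}\label{l:hopf}
Let $U$ be the solution of \eqref{HJ} with datum $\max(\alpha x,\beta x)$, so that $U_x=R^I_{0,t}$. Then, with $C$ independent of $f$,
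\[
\Big|U(t,x)-\max_{v\in I}\big(vx-tF_I(v)\big)\Big|\le C\big(\sqrt t+\|W\|_{0,t}\big).
\]
The same bound holds for $|N(t,v)-tF_I(v)|$ on $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:LS} we may take $W=0$. Comparison gives $U\ge vx-tf(v)$ for every $v\in I$, which is the lower bound. The function $\phi=\max_{v\in I}(vx-tF_I(v)-\eps v^2/2)$ satisfies $\phi_t+f(\phi_x)\ge\phi_t+F_I(\phi_x)=0$ and $0\le\phi_{xx}\le1/\eps$. So $\phi+C\eps+Ct/\eps$ is a supersolution that lies above $U$ initially. Optimize in $\eps$. The Legendre transform preserves the bound.
\end{proof}

If $s'\le s$ and $I'\subset I$, then $R^I_{s,\cdot}\succ R^{I'}_{s',\cdot}$ on $[s,\infty)$. By Lemma \ref{l:steep} and \eqref{Dmon}, the limits
\[
w^I_t=\lim_{s\to-\infty}w^I_{s,t},\qquad d^I_{r,t}=\lim_{s\to-\infty}D_{r,t}[R^I_{s,\cdot}]
\]
exist on $I^\circ$. The first is an increasing limit of measures, and may be infinite. The second is a decreasing limit. Both are stationary in time. When $I$ grows, $w^I_t$ decreases and $d^I_{r,t}$ increases.

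\begin{lemma}[Mean dissipation]\label{l:mean}
For $v\in I^\circ$, we have $\E\,d^I_{r,t}(v)=(t-r)\,g_I(v)$.
\end{lemma}

\begin{proof}
Let $T=t-r$. By stationarity, $\E D_{nT,(n+1)T}[R^I_{0,\cdot}](v)$ decreases to $\E\,d^I_{r,t}(v)$. The Ces\`aro means of this sequence are $n^{-1}\E\big(Z(nT,v)-N(nT,v)\big)$. They tend to $Tg_I(v)$ by Lemma \ref{l:hopf}.
\end{proof}

Suppose now that $w^I_0$ is almost surely locally finite on $I^\circ$. Let $X$ be the nondecreasing function with $dX=w^I_r$ and mean zero over the middle third of $I$, and let $\Phi^I_r$ be its generalized inverse. Then $\Phi^I_r=\Phi^I_0\circ\theta_r$ is nondecreasing, has limits $\alpha,\beta$, and depends only on the increments of the noise before time $r$. It is an almost everywhere limit of translates of $R^I_{s,r}$ as $s\to-\infty$.

By Lemma \ref{l:basic}(ii) and (iv), the same translates of $R^I_{s,t}$ converge to $S_{r,t}\Phi^I_r$, which has limits $\alpha,\beta$. Hence the Legendre transforms converge on $I^\circ$. We conclude that, almost surely, for all $r\le t$,
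\begin{equation}\label{inv}
S_{r,t}\Phi^I_r\ \text{ is a translate of }\ \Phi^I_t,\qquad D_{r,t}[S_{r,\cdot}\Phi^I_r]=d^I_{r,t}.
\end{equation}
(Applying the argument first to integer $r$ shows that $w^I_t$ is locally finite for all $t$ simultaneously.) Thus $\Phi^I=\Phi^I_0$ is a stochastic shock profile.

\subsection{The Mean Width}

\begin{prp}\label{p:width}
Let $I$ be a shock interval. Then $w^I_0$ is almost surely locally finite on $I^\circ$, and \eqref{widthlaw} holds. Moreover, the inverse $X_t$ of $R^I_{0,t}$ satisfies
\begin{equation}\label{ot}
\E\int_I|X_t(v)-\gamma^I_t|^2\,dv=o(t).
\end{equation}
\end{prp}

\begin{proof}
We pass to the frame moving with $\gamma^I$. By Lemma \ref{l:basic}(vi), this subtracts from $f$ and from each $\sigma_i$ its chord over $I$. So we may assume that $f=g:=g_I$ on $I$ and that $\gamma^I=0$. The right side of \eqref{widthlaw} is now $\int_Ia\,dv$.

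Write $R_t=R^I_{0,t}$. Let $\phi$ be smooth and convex with $\phi(0)=\phi'(0)=0$. By Fubini's theorem, $\int(H_I-R_t)\phi'\,dx=\int_I\phi(X_t)\,dv$. Taking $\varphi=\phi'$ in \eqref{ito} and then expectations, we get
\begin{equation}\label{virial}
\E\int_I\phi(X_t)\,dv+\E\int_0^t\!\!\int_\R g(R_r)\phi''\,dx\,dr=\E\int_0^t\!\!\int_Ia(v)\,\phi''(X_r)\,dv\,dr .
\end{equation}
If $\phi''$ has compact support, this is justified by cutting off $\phi'$ at infinity. Indeed $g(R_r)\le C|R_r-H_I|$, and $\|R_r-H_I\|_1\le4\|U(r)-U(0)\|_\infty$ is integrable by Lemma \ref{l:basic}(iii). The general case follows by monotone convergence.

The choice $\phi=x^2/2$ gives
\begin{equation}\label{vir2}
\frac12\E\int_IX_t^2\,dv+\int_0^t\E\int g\,dw^I_{0,r}\,dr=t\int_Ia\,dv .
\end{equation}
By stationarity, $\E\int g\,dw^I_{0,r}=\E\int g\,dw^I_{-r,0}$, and this increases to $\E\int g\,dw^I_0$. Hence $\E\int g\,dw^I_0\le\int_Ia\,dv$. Since $g>0$ on $I^\circ$, the measure $w^I_0$ is locally finite.

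It follows that $X_t(v)-X_t(v')$ is bounded in probability for fixed $v,v'\in I^\circ$. The choice $\phi=x^4$ in \eqref{virial}, together with \eqref{vir2}, gives $\E\int_IX_t^4\,dv\le Ct^2$. Also $\int_IX_t\,dv=0$ by Lemma \ref{l:basic}(iv). By uniform integrability,
\[
\frac1t\,\E\int_IX_t^2\,dv=\frac1{2|I|}\int_I\!\int_I\E\,\frac{|X_t(v)-X_t(v')|^2}{t}\,dv\,dv'\to0 .
\]
This is \eqref{ot}. Dividing \eqref{vir2} by $t$ now gives \eqref{widthlaw}.
\end{proof}

\begin{remark}\label{r:random}
Suppose that $\Phi^I$ is deterministic up to translation. Then $w^I_t$ is constant in time. By \eqref{defD} and \eqref{inv}, $\int\eta''Z(t)\,dv=\int\eta''d^I_{0,t}\,dv$ for every $\eta\in C_c^\infty(I^\circ)$. The right side has finite variation in $t$. So $\int\eta''\sigma_i\,dv=0$ for all $i$, and every $\sigma_i$ is affine on $I$.
\end{remark}

\subsection{Continuity with Respect to the End States}

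Let $I$ be one of the shock intervals $I_j$ of $J$. Let $K_n$ be as in \eqref{Kn}, and put $J_n=[u_--1/n,u_++1/n]$. For a compact interval $K\subset I^\circ$ and large $n$ we have
\begin{equation}\label{sand}
w^{J_n}_{t-n,t}\le w^I_t\le w^{K_n}_t\quad\text{on }K .
\end{equation}
The gap $\Delta_n(t)=w^{K_n}_t(K)-w^{J_n}_{t-n,t}(K)$ is stationary in $t$ and nonincreasing in $n$.

\begin{prp}\label{p:gap}
Almost surely, $\Delta_n(0)\to0$ as $n\to\infty$.
\end{prp}

\begin{proof}
Fix $m$ with $K\subset K_m^\circ$, and put $K'=K_m$. Let $\Omega_T$ be the event
\[
T\ge C_*\big(1+w^{K_{m+1}}_{-T}(K')+\|W\|_{-T,0}\big).
\]
By stationarity and Proposition \ref{p:width}, $\PP(\Omega_T)\to1$ as $T\to\infty$. Fix $T$ and let $n>\max(m,T)$. On $\Omega_T$, Lemma \ref{l:rigid} applies on $[-T,0]$ to the fronts $R^{J_n}_{-n,\cdot}\succ S_{-T,\cdot}\Phi^{K_n}_{-T}$. In view of \eqref{inv}, it gives
\[
\Delta_n(0)\le C_*\max_{K'}e_n,\qquad e_n=D_{-T,0}[R^{J_n}_{-n,\cdot}]-d^{K_n}_{-T,0}.
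\]

The functions $e_n$ are nonnegative and decrease with $n$. For $n\ge l>m$ we have $e_n\le D_{-T,0}[R^{J_l}_{-n,\cdot}]-d^{K_l}_{-T,0}$. So Lemma \ref{l:mean} yields, for $v\in K'$,
\[
\lim_n\E\,e_n(v)\le T\big(g_{J_l}(v)-g_{K_l}(v)\big).
\]
As $l\to\infty$ the right side tends to $T(g_J(v)-g_I(v))=0$. Hence, almost surely, $e_n\to0$ at all rational points of $K'$.

By \eqref{defD}, $|e_n''|\le w^{K_{m+1}}_0+w^{K_{m+1}}_{-T}$ on $K'$. The $e_n$ are also uniformly bounded there, so they are equi-Lipschitz. The convergence is therefore uniform, and $\Delta_n(0)\to0$ almost surely on $\Omega_T$. Let $T\to\infty$.
\end{proof}

\section{Asymptotic Behavior}

In this section $u$ is a solution whose datum has limits $u_\pm$.

\subsection{A One-Sided Modulus of Continuity}

For a Borel set $\Gamma\subset J$, let $A_\Gamma(t)\in[0,\infty]$ be the smallest constant such that
\[
\Theta_\Gamma(u(t,x'))-\Theta_\Gamma(u(t,x))\le A_\Gamma(t)\sqrt{x'-x}\qquad\text{for a.e.\ }x<x' .
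\]
For every nondecreasing function $\psi$, whenever $A_\Gamma(t)$ and the $L^1$ norm below are finite,
\begin{equation}\label{interp}
\|\Theta_\Gamma(u(t))-\psi\|_\infty^3\le8A_\Gamma(t)^2\,\|\Theta_\Gamma(u(t))-\psi\|_1 .
\end{equation}
Indeed, suppose the difference equals $h>0$ at a Lebesgue point. Then it is at least $h/2$ on an interval of length $h^2/(4A_\Gamma^2)$ to the left of that point. For a negative value we use the interval to the right.

\begin{lemma}\label{l:mod}
For every $\lambda>0$,
\[
\limsup_{t\to\infty}\PP\big(A_\Gamma(t)>\lambda\big)\le\frac1{\mu\lambda^2}\int_\Gamma g_J\,dv .
\]
\end{lemma}

\begin{proof}
Fix $n$ and $l$. By Lemma \ref{l:basic}(v), $u$ eventually takes its values in $J_n$. So, for all large $t$, we have $R^{J_n}_{t-r,t}\succ u(t)$ for every $r\in[l,l+1]$. Lemma \ref{l:steep}(iii) and the Cauchy--Schwarz inequality then give
\[
A_\Gamma(t)^2\le\int_l^{l+1}\|\partial_x\Theta_\Gamma(R^{J_n}_{t-r,t})\|_2^2\,dr .
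\]
Since $R^{J_n}_{t-r,t}$ has the law of $R^{J_n}_{0,r}$, inequality \eqref{DH1} bounds the mean of the right side by $\mu^{-1}\int_\Gamma\E D_{l,l+1}[R^{J_n}_{0,\cdot}]\,dv$. By Lemma \ref{l:mean} this tends to $\mu^{-1}\int_\Gamma g_{J_n}\,dv$ as $l\to\infty$. Apply Markov's inequality and let $n\to\infty$.
\end{proof}

\subsection{The Shock Layers}

\begin{lemma}\label{l:order}
Let $K'\subset J^\circ$ be a shock interval, and let $K=[k,k']$ lie in its interior. Almost surely, for every $\eps>0$ there are arbitrarily large times $\tau$ and functions $\hat u_\tau$, ordered on $K$, with $\|\hat u_\tau-u(\tau)\|_1\le\eps$. Moreover $\hat u_\tau=u(\tau)$ where $u(\tau)\notin K$, and $\hat u_\tau\in K$ elsewhere.
\end{lemma}

\begin{proof}
Choose $L$ such that $u_0<\min K'$ for $x<-L$ and $u_0>\max K'$ for $x>L$. Let $u^\pm$ be the solutions whose data equal $\pm M$ on $[-L,L]$ and $u_0$ elsewhere. Then $u^-\le u\le u^+$ and $\|u^+-u^-\|_1\le4ML$. The truncations $T_{K'}u^\pm(0)$ are translates of $H_{K'}$. Hence $u^\pm(t)$ are ordered on $K'$ and steeper than $R^{K'}_{0,t}$.

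If $u(t,x)\in K$, then either one of $u^\pm(t,x)$ lies in $K$, or $u^+-u^-\ge|K|$ at that point. By Lemma \ref{l:steep}(ii),
\[
w[u(t)](K)\le2w^{K'}_t(K)+4ML/|K| .
\]
The process $w^{K'}_t(K)$ is stationary and finite. By the ergodic theorem, there is almost surely a number $\Lambda$ such that $w[u(t)](K)\le\Lambda$ on a set of times of infinite measure.

Let $0<\delta<|K|$. By Lemma \ref{l:down}, this set contains arbitrarily large $\tau$ with $u(\tau)\in H^1_{\rm loc}$ and
\[
\|(\partial_xT_Ku(\tau))^-\|_1\le\sqrt\Lambda\,\|(\partial_xT_Ku(\tau))^-\|_2\le\delta .
\]
The running maximum $\bar m(x)=\sup_{y\le x}T_Ku(\tau,y)$ then exceeds $T_Ku(\tau)$ by at most $\delta$. Put $\psi=k$ where $\bar m\le k+\delta$, and $\psi=\bar m$ elsewhere. This function is nondecreasing and within $\delta$ of $T_Ku(\tau)$. It equals $T_Ku(\tau)$ where $u(\tau)\notin K$. So $\hat u_\tau=u(\tau)+\psi-T_Ku(\tau)$ has the required properties if $\Lambda\delta\le\eps$.
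\end{proof}

\begin{prp}\label{p:layer}
For each shock interval $I=I_j$ of $J$,
\[
\inf_y\|T_Iu(t)-\Phi^I_t(\cdot-y)\|_\infty\to0\quad\text{in probability.}
\]
\end{prp}

\begin{proof}
Fix a compact interval $K\subset I^\circ$, and put $\rho(t)=\inf_y\|T_Ku(t)-T_K\Phi^I_t(\cdot-y)\|_1$. Fix $n$ with $K\subset K_n^\circ$, and let $\eps>0$. We argue path by path.

Apply Lemma \ref{l:order} to $K_n\subset K_{n+1}$, with $\tau$ so large that $u(\tau)$ has values in $J_n$. For $t\ge\tau$ define
\[
\hat u(t)=S_{\tau,t}\hat u_\tau,\qquad\tilde u(t)=S_{\tau,t}T_{K_n}\hat u_\tau .
\]
Then $\hat u(t)$ is ordered on $K_n$, and $\|\hat u(t)-u(t)\|_1\le\eps$. For $t\ge\tau+n$ we have $R^{J_n}_{t-n,t}\succ\hat u(t)\succ\tilde u(t)$. Hence
\[
w^{J_n}_{t-n,t}\le w[\hat u(t)]\le w[\tilde u(t)]\quad\text{on }K .
\]
The function $\tilde u(\tau)-H_{K_n}$ has compact support. So Corollary \ref{c:sync} gives
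\[
w[\tilde u(t)](K)\le w^{K_n}_{\tau,t}(K)+o(1)\le w^{K_n}_t(K)+o(1).
\]

Compare this with \eqref{sand}. On $K$, both $w[\hat u(t)]$ and $w^I_t$ dominate $w^{J_n}_{t-n,t}$, each with excess mass at most $\Delta_n(t)+o(1)$. Thus, after a translation, the inverses of $T_{K_n}\hat u(t)$ and $\Phi^I_t$ differ on $K$ by at most $2\Delta_n(t)+o(1)$. The $L^1(K)$ distance between the inverses equals the $L^1(\R)$ distance between the truncations to $K$. Since $\eps$ is arbitrary,
\[
\limsup_{t\to\infty}\big(\rho(t)-2|K|\Delta_n(t)\big)\le0\quad\text{a.s.}
\]

The variable $\Delta_n(t)$ has the law of $\Delta_n(0)$. By Proposition \ref{p:gap}, $\rho(t)\to0$ in probability. By \eqref{interp} and Lemma \ref{l:mod} with $\Gamma=K$, the same holds with the $L^\infty$ norm in place of the $L^1$ norm. Finally, replacing $T_K$ by $T_I$ increases this norm by at most $|I\setminus K|$, which is arbitrarily small.
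\end{proof}

\subsection{The Rarefaction and Contact Waves}\label{s:contact}

\begin{lemma}\label{l:rare}
Let $v\in J^\circ$ and $\eps>0$. Almost surely, for all large $t$,
\begin{equation}\label{cone}
u(t,x)\le v\ \text{ for }\ \frac xt<F_J'(v)-\eps,\qquad u(t,x)\ge v\ \text{ for }\ \frac xt>F_J'(v)+\eps .
\end{equation}
Consequently $\|\Theta_{\Gamma_*}(u(t))-\mathcal R(\cdot/t)\|_\infty\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. By Lemma \ref{l:basic}(iv) and (v), at some time $\tau$ the solution lies below a translate of $H_{J+\delta}$. Afterwards it lies below the same translate of $R^{J+\delta}_{\tau,t}$. The envelopes are $C^1$, so Lemma \ref{l:hopf} and convexity show that the inverse of this front satisfies $X_t(v)/t\to F_{J+\delta}'(v)$. As $\delta\to0$, we have $F_{J+\delta}\to F_J$ near $v$, and hence $F'_{J+\delta}(v)\to F'_J(v)$. This proves the first half of \eqref{cone}. The second half follows by using $J-\delta$.

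Applying \eqref{cone} on a finite grid of levels of mesh $\eps$, we get for large $t$
\[
\mathcal R(x/t-\eps)-\eps\le\Theta_{\Gamma_*}(u(t,x))\le\mathcal R(x/t+\eps)+\eps .
\]
The function $\mathcal R$ is uniformly continuous, so the lemma follows.
\end{proof}

We now construct the contact waves. Fix $c$ such that $\Gamma_c$ has more than one point, and let $\bar I$ be the convex hull of $\Gamma_c$. Let $h$ be $f$ minus the supporting line of $F_J$ with slope $c$. On $J$ we have $h\ge0$ and $\{h=0\}=\Gamma_c$.

For $\lambda\ge1$, let $U^\lambda$ and $\bar U^\lambda$ solve \eqref{HJ} for the path $\lambda th-W$, with data $\max_{v\in J}vx$ and $\max_{v\in\bar I}vx$ respectively. Denote their derivatives by $u^\lambda$ and $\bar u^\lambda$. Note that $R^J_{0,t}(x)=u^1(t,x-ct)$.

By Lemma \ref{l:basic}(vi), $U^\lambda$ decreases with $\lambda$. It is bounded below by the solution $kx+W(t,k)$ for each $k\in\Gamma_c$. So it converges to a function $U^\infty$, convex in $x$. We put $u^\infty=U^\infty_x$ and
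\begin{equation}\label{defC}
\mathcal C_c=\Theta_{\Gamma_c}(u^\infty).
\end{equation}
By the lower bounds, $\mathcal C_c(t,\cdot)$ has limits $0$ and $|\Gamma_c|$. The function $u^\lambda(\kappa^2t,\kappa x)$ is the function $u^{\kappa\lambda}$ for the noise $\kappa^{-1}W(\kappa^2\cdot)$, which has the law of $W$. In particular, $\mathcal C_c$ is self-similar in law.

\begin{lemma}\label{l:contact}
\begin{enumerate}[\rm(i)]
\item $U^\infty=\lim_{\lambda\to\infty}\bar U^\lambda$. In particular, if $\Gamma_c$ is an interval, then $u^\infty$ solves \eqref{eq} with $f=0$ and datum $H_{\Gamma_c}$.
\item For each $t>0$, the function $\mathcal C_c(t,\cdot)$ is almost surely continuous.
\item If $u_0-H_J\in L^1$, then $\|\Theta_{\Gamma_c}(u(t))-\mathcal C_c(t,\cdot-ct)\|_\infty\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\bar U^\lambda\le U^\lambda$. For the converse, fix $\kappa\ge1$ and $\tau>0$. The convex envelope of $h$ on $J$ vanishes exactly on $\bar I$. Since the constant in Lemma \ref{l:hopf} does not depend on the flux, we get
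\[
U^\infty(\tau)\le\bar U^\kappa(\tau)+\eps_\tau,\qquad\eps_\tau=C(\sqrt\tau+\|W\|_{0,\tau}).
\]
For $\lambda\ge\kappa$ and $t\ge\tau$, the function $U^\lambda$ lies below the solution for the path $\kappa th-W$ that starts from $U^\lambda(\tau)$. By Lemma \ref{l:basic}(ii) this remains true for $\lambda=\infty$. Hence $U^\infty(t)\le\bar U^\kappa(t)+\eps_\tau$. Let $\tau\to0$.

(ii) On $\Gamma_c$ we have $D_{0,1}[u^\lambda]=-W(1)-N^\lambda(1)$, which decreases with $\lambda$. By \eqref{DH1}, $\partial_x\Theta_{\Gamma_c}(u^\lambda)$ is bounded in $L^2((0,1)\times\R)$. So $\mathcal C_c(t,\cdot)$ is continuous for almost every $t<1$. Self-similarity gives the claim for each $t$.

(iii) The monotone functions $\Theta_{\Gamma_c}(u^\lambda(1))$ take values in $[0,|\Gamma_c|]$. They converge almost everywhere to the continuous function $\mathcal C_c(1)$, whose limits are $0$ and $|\Gamma_c|$. The convergence is therefore uniform. By scaling, this proves (iii) for $u=R^J_{0,\cdot}$. For general $u$, \eqref{interp} and the $L^1$ contraction give
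\[
\|\Theta_{\Gamma_c}(u(t))-\Theta_{\Gamma_c}(R^J_{0,t})\|_\infty^3\le8A_{\Gamma_c}(t)^2\,\|u_0-H_J\|_1 .
\]
Since $g_J=0$ on $\Gamma_c$, Lemma \ref{l:mod} shows that $A_{\Gamma_c}(t)\to0$ in probability.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
The sets $\Gamma_*$, $I_j$ and $\Gamma_c$, for contact speeds $c$, partition $J$ up to a null set. Therefore
\[
T_Ju=u_-+\Theta_{\Gamma_*}(u)+\sum_c\Theta_{\Gamma_c}(u)+\sum_j\big(T_{I_j}u-\alpha_j\big).
\]
By Lemma \ref{l:basic}(v), $u-T_Ju\to0$ uniformly. Let $\xi_j(t)$ be a measurable choice of $y$ that attains the infimum in Proposition \ref{p:layer} up to $1/t$. That proposition and Lemmas \ref{l:rare} and \ref{l:contact} give \eqref{main} term by term. Each term is bounded by the measure of its set of levels, and these measures are summable. This proves \eqref{main}.

It remains to locate the shock $I=I_j$. Let $v$ be the midpoint of $I$. For large $L$ and $t$, stationarity of $\Phi^I_t$ shows that, with probability close to one,
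\begin{equation}\label{loc}
u(t,x)\le v-\tfrac14|I|\ \text{ for }x<\xi_j(t)-L,\qquad u(t,x)\ge v+\tfrac14|I|\ \text{ for }x>\xi_j(t)+L .
\end{equation}
Together with \eqref{cone}, this gives $\xi_j(t)/t\to c_j$.

Now let $u_0-H_J\in L^1$ and $\Gamma_{c_j}=\{\alpha_j,\beta_j\}$. Let $X^J_t$ be the inverse of $R^J_{0,t}$. On the event \eqref{loc}, the $L^1$ contraction yields
\[
|\xi_j(t)-X^J_t(v)|\le L+4\|u_0-H_J\|_1/|I| .
\]
Use the construction above with $c=c_j$, so that $\bar I=I$. By \eqref{ot} and scaling, $\bar u^\lambda(1)$ converges in $L^1$, in probability, to $H_I(\cdot-\gamma^I_1+c_j)$. By Lemma \ref{l:contact}(i), this step is $u^\infty(1)$. So the inverse of $u^\lambda(1)$ at the level $v$ tends to $\gamma^I_1-c_j$. Scaling back, we obtain $(X^J_t(v)-\gamma^I_t)/\sqrt t\to0$ in probability.
\end{proof}

\section{Uniqueness of the Profile and $L^1$ Stability}

\begin{proof}[\textbf{Proof of Theorem \ref{t:profile}}]
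We take $J=I$.

\textbf{Step 1. Existence and uniqueness.} Let $I$ be a shock interval. Proposition \ref{p:width} and \eqref{inv} give the profile $\Phi^I$ and the identity \eqref{widthlaw}. For the solution with datum $\Phi^I$, the process $A_I(t)$ is stationary. It is finite by Lemma \ref{l:mod}. Being nondecreasing, $\Phi^I$ is thus H\"older continuous with exponent $1/2$.

Let $\Phi'$ be any profile on $I$. There is no contact speed, so Theorem \ref{t:main} applies to the datum $\Phi'$. It shows that $\inf_y\|\Phi'_t-\Phi^I_t(\cdot-y)\|_\infty\to0$ in probability. This process is stationary, so it vanishes. The infimum is attained because $\Phi^I$ is uniformly continuous and $\alpha\ne\beta$.

\textbf{Step 2. Necessity.} Let $\Phi'$ be a profile on an arbitrary interval $I$. By Lemma \ref{l:basic}(v) and stationarity, it takes its values in $I$. Hence $R^I_{-n,0}\succ\Phi'$ for all $n\in\mathbb N$. By Lemma \ref{l:steep}(iii), $w^I_0$ is locally finite. So $\Phi^I$ is defined and \eqref{inv} holds.

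Let $k\in I^\circ$, and apply Lemma \ref{l:level} to the solution with datum $\Phi^I$. Here $V(0,x)\to\infty$ as $|x|\to\infty$, and $\inf_xV(t,x)=d^I_{0,t}(k)-N(0,k)$. Thus $d^I_{0,t}(k)\to\infty$ almost surely. By Lemma \ref{l:mean}, this forces $g_I(k)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:L1}}]
We show that, whatever the mass of $u_0-\tilde u_0$,
\begin{equation}\label{minmass}
\nu(t):=\min\big(\|(u-\tilde u)^+(t)\|_1,\ \|(u-\tilde u)^-(t)\|_1\big)\to0\quad\text{a.s.}
\end{equation}
Since $\int(u-\tilde u)\,dx$ is conserved, the first claim follows by applying \eqref{minmass} to $\tilde u(\cdot,\cdot-x_0)$. The function $\nu$ is nonincreasing. By the $L^1$ contraction we may assume that $u_0-\tilde u_0$ has compact support.

\textbf{Step 1. The mass outside $J$ disappears.} Choose $k\in J^\circ$ and $L$ with $u_0\le k$ for $x<-L$. Let $u^*\ge u$ be the solution whose datum is $k$ for $x<-L$ and $\max(u_0,u_+)$ for $x>-L$. Put $V=U^*-u_+x+Z(t,u_+)$. The limit $V(t,+\infty)$ is finite and constant in time, and $V(0,-\infty)=+\infty$. Since $u^*\succ u_+$,
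\[
\|(u^*(t)-u_+)^+\|_1=V(0,+\infty)-\inf_xV(t,x).
\]
This tends to zero by Lemma \ref{l:level}. The symmetry $(x,u)\mapsto(-x,-u)$ treats the values below $u_-$. Hence $\|u(t)-T_Ju(t)\|_1\to0$.

\textbf{Step 2. Trapping.} Let $\eps>0$, and take $\tau$ with $\|u(\tau)-T_Ju(\tau)\|_1<\eps$. Let $\hat u(\tau)$ be the median of $\tilde u(\tau,\cdot-L)$, $u(\tau)$ and $\tilde u(\tau,\cdot+L)$. As $L\to\infty$ it tends to $T_Ju(\tau)$ pointwise, and $|\hat u(\tau)-\tilde u(\tau)|\le|u(\tau)-\tilde u(\tau)|$. So, for a large $L$, the solution $\hat u$ with this datum satisfies, for $t\ge\tau$,
\[
\|\hat u(t)-u(t)\|_1\le\eps,\qquad\tilde u(t,\cdot-L)\le\hat u(t)\le\tilde u(t,\cdot+L).
\]

\textbf{Step 3. Conclusion.} Let $K=[k,k']\subset J^\circ$. Put $Q_t=[\tilde X_t(k)-L,\tilde X_t(k')+L]$, where $\tilde X_t$ is the inverse of $\tilde u(t)$. By Step 2,
\[
\int_{\R\setminus Q_t}|u-\tilde u|\,dx\le\eps+\int_{\R\setminus Q_t}\big(\tilde u(t,x+L)-\tilde u(t,x-L)\big)\,dx\le\eps+2L\,|J\setminus K| .
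\]
Let $\rho(t)=\inf_y\|u(t)-\tilde u(t,\cdot-y)\|_\infty$. Since $\tilde u$ is monotone, either $u-\tilde u\le\rho(t)$ almost everywhere or $u-\tilde u\ge-\rho(t)$ almost everywhere. Therefore
\[
\nu(t)\le\eps+2L\,|J\setminus K|+\big(2L+w[\tilde u(t)](K)\big)\rho(t).
\]
Apply Theorem \ref{t:main} to $u$ and to $\tilde u$. It shows that $\rho(t)\to0$ in probability and that $w[\tilde u(t)](K)$ is bounded in probability as $t\to\infty$. So the last term tends to zero almost surely along a sequence of times. Letting $K\uparrow J$ and then $\eps\to0$ proves \eqref{minmass}.

For a Lax shock, $g_J$ is bounded below by a positive multiple of the distance to $\partial J$. So \eqref{widthlaw} gives $\Phi^J-H_J\in L^1$. With the normalization of the theorem, \eqref{inv} and Lemma \ref{l:basic}(iv) show that $S_{0,t}\Phi^J=\Phi^J_t(\cdot-\gamma^J_t)$. Thus \eqref{lax} is the case $\tilde u_0=\Phi^J$.
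\end{proof}

\section{Appendix}

\subsection{Continuity with Respect to the Path}

\begin{proof}[\textbf{Proof of Lemma \ref{l:LS}}]
By continuous dependence we may assume the smooth case and $\kappa:=\|Z^1-Z^2\|_{s,t}>0$. Let $\zeta(r)=(Z^1-Z^2)(r)-(Z^1-Z^2)(s)$ on $[-M,M]$. Extend it to $\R$ by its second-order Taylor polynomials at $\pm M$, so that $|\zeta_{vv}|\le\kappa$. The function
\[
\phi(r,x)=\max_v\big(vx-\kappa v^2-\zeta(r,v)\big)
\]
is a classical solution of $\phi_r+\dot\zeta(r,\phi_x)=0$, and it grows quadratically in $x$.

Consider a maximum point over $[s,t]\times\R^2$ of
\[
U^1(r,x)-U^2(r,y)-\phi(r,x-y)-\delta\sqrt{1+x^2}-\eps r .
\]
At this point $U^2_y=\phi_x=:p$ and $U^1_x=p+O(\delta)$. Moving $x$ and $y$ together shows that $U^1_{xx}\le U^2_{yy}+\delta$. If $r>s$, the equations give
\[
\eps\le U^1_r-U^2_r-\phi_r=b(p)(U^1_{xx}-U^2_{yy})+O(\delta)\le O(\delta),
\]
which is false for small $\delta$. So the maximum is attained at $r=s$. Letting $\delta\to0$ and then $\eps\to0$, we get
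\[
\sup(U^1-U^2)(t)-\phi(t,0)\le\sup(U^1-U^2)(s)+\sup_x\Big(M|x|-\frac{x^2}{4\kappa}\Big).
\]
The last term equals $\kappa M^2$, and $\phi(t,0)\le\max_v(\kappa+\kappa|v|-\kappa v^2/2)\le2\kappa$.
\end{proof}

\subsection{The It\^o Formulation}

\begin{proof}[\textbf{Proof of Proposition \ref{p:ito}}]
We use the transported test functions of \cite{LPS,GS}. In the smooth case put $z=Z_v$, and fix a time $t_*$. For a smooth $\varphi(x,v)$ that decays exponentially in $x$, let $\varphi^r(x,v)=\varphi(x+z(t_*,v)-z(r,v),v)$. The transport terms cancel in the following derivative, which leaves
\begin{equation}\label{kin}
\frac d{dr}\int_\R\int_{-M}^{u(r,x)}\varphi^r\,dv\,dx=-\int_\R b(u)u_x\,\partial_x\big[\varphi^r(x,u(r,x))\big]\,dx .
\end{equation}

\textbf{Step 1. The energy bound.} Let $\psi=1/\cosh$ and $\kappa=1+\|Z\|_{0,T}$. Take $t_*=0$ and $\varphi=e^{\kappa v}\psi(x)$. Then
\[
\partial_x[\varphi^r(x,u)]=e^{\kappa u}\big(\psi'+(\kappa\psi-z_v\psi')u_x\big),
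\]
where $\psi$ and $\psi'$ are evaluated at $x-z(r,u)$. Since $|\psi'|\le\psi$, the coefficient $\kappa\psi-z_v\psi'$ is at least $\psi$. Young's inequality gives the bound. The primitives converge uniformly, so interpolation gives convergence in $L^2_{\rm loc}$.

\textbf{Step 2. The equation.} Suppose first that $u_0\in BV$. The total variation does not increase. So the approximations converge in $L^1_{\rm loc}$ at every time, and $u$ is continuous in $L^1_{\rm loc}$. Let $\varphi=\varphi(x)\in C_c^\infty$, and let $(t_l)$ be a partition of $[0,t]$. Integrate \eqref{kin} over $[t_l,t_{l+1}]$ with $t_*=t_{l+1}$, sum over $l$, and pass to the limit. With $\delta_lz=z(t_{l+1})-z(t_l)$, we obtain
\[
\langle u(t)-u_0,\varphi\rangle=\sum_l\int_\R\int_{-M}^{u(t_l,x)}\big[\varphi(x+\delta_lz(v))-\varphi(x)\big]\,dv\,dx-\int_0^t\langle b(u)u_x,\varphi'\rangle\,dr+\mathcal E .
\]
By Step 1, $|\mathcal E|\le C(\omega)\max_l\|Z\|_{t_l,t_{l+1}}$.

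Expand the bracket to second order and let the mesh tend to zero. In probability, the first-order terms converge to the flux term and the It\^o integral in \eqref{ito}. The second-order terms converge to the contribution of $\frac12\sum_i\sigma_i'^2$, and the remainder tends to zero. This proves \eqref{ito}.

A general datum is an almost everywhere limit of uniformly bounded $BV$ data. The solutions then converge in $L^2_{\rm loc}$ by Lemma \ref{l:basic}(ii) and Step 1, and \eqref{ito} passes to the limit.

\textbf{Step 3. Uniqueness.} We use the same cancellation as in \cite{DG}. Let $u,\tilde u$ be two processes as in the statement. Let $\eta_\delta$ be a smooth convex approximation of $|\cdot|$ with $\eta_\delta''\le C\delta^{-1}1_{[-\delta,\delta]}$. Apply It\^o's formula \cite{Kry} to $\int\eta_\delta(u-\tilde u)\psi\,dx$, stopping when the energies reach a given level. The terms quadratic in the gradients are $-\eta_\delta''(u-\tilde u)\psi$ times
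\[
\Big(\sqrt{b(u)}\,u_x-\sqrt{b(\tilde u)}\,\tilde u_x\Big)^2-\Big[\big(\sqrt{b(u)}-\sqrt{b(\tilde u)}\big)^2+\frac12\sum_i\big(\sigma_i'(u)-\sigma_i'(\tilde u)\big)^2\Big]u_x\tilde u_x .
\]
By (H1) and (H3), their contribution is at most $C\delta\psi|u_x\tilde u_x|$. Let $\mathcal A$ be a primitive of $a$. As $\delta\to0$, the other drift terms tend to
\[
\int\Big(|\mathcal A(u)-\mathcal A(\tilde u)|\,\psi''+\operatorname{sign}(u-\tilde u)\big(f(u)-f(\tilde u)\big)\psi'\Big)dx\le C\int|u-\tilde u|\psi\,dx .
\]
Taking expectations and applying Gronwall's lemma, we get $u=\tilde u$.
\end{proof}

\end{document}
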